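\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\hv}{\widehat v}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The $\g$-Expansion around the van der Waals Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider classical particles with a hard core, a short-range interaction and a Kac potential of range $1/\g$. In the 1960s, Hemmer and Lebowitz, Stell and Baer expanded the corrections to the van der Waals--Maxwell theory formally in powers of $\g$. We prove that pressure and correlations have such expansions to all orders, the first correction to the pressure being the ring formula. The short-range system only has to be weakly mixing at the non-degenerate mean-field equilibrium. No smallness of density or interaction is assumed. For attractive potentials the expansion of the pressure extends to the coexistence line and gives all corrections to Maxwell's rule.
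\end{abstract}

\maketitle

\section{Introduction and Main Results}

The theory of simple fluids rests on splitting the intermolecular force into a strong short-range part and a weak long-range part. The first defines a reference system, and the second is treated as a mean field.

Let $\X$ be $\R^d$ or $\Z^d$, $d\geq1$, with Lebesgue or counting measure $dx$. Let $u$ be an even measurable pair potential which is $+\infty$ for $|x|<a$, bounded for $|x|\geq a$ and zero for $|x|>R$, where $0<a\leq R$. For a real even $v\in C_c^\infty(\R^d)$ put $v_\g(x):=\g^dv(\g x)$ and $\hv(\xi):=\int_{\R^d} e^{-i\xi x}v(x)dx$. The partition function and the pressure are
\begin{align}\label{model}
\Xi_\Lambda:=\sum_{N\geq0}\frac1{N!}\int_{\Lambda^N}\exp\Big\{\mu N-\sum_{i<j}(u+v_\g)(x_i-x_j)\Big\}dx,\qquad
P_\g(\mu):=\lim_{\Lambda\uparrow\X}\frac{\log\Xi_\Lambda}{|\Lambda|},
\end{align}
the limit being taken along cubes. The temperature is absorbed into $u$, $v$ and $\mu$. The \emph{reference system} is the one with $v=0$. We denote its chemical potential by $\la$, its pressure by $p(\la)$ and its free energy by $f(y):=\sup_\la(\la y-p(\la))$.

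The limit $\g\to0$ is well understood. After the one-dimensional work of Kac, Uhlenbeck and Hemmer \cite{KUH}, Lebowitz and Penrose \cite{LP} proved that for attractive $v$ it gives the van der Waals equation of state together with Maxwell's rule. General $v$ were treated by Gates and Penrose \cite{GP}. For $\g>0$, Hemmer \cite{Hemmer} and Lebowitz, Stell and Baer \cite{LSB} rearranged graphical series by powers of $\g$. The coefficients of this \emph{$\g$-expansion} are built from correlations of the reference system, and its first term is the sum of the ring graphs. These derivations are formal. They give no bound on the remainder, and the result is meant to be used in the liquid, where the underlying series are not known to converge.

The closest rigorous result is due to Merola \cite{Merola}, who obtained an asymptotic series for the pressure of the ferromagnetic Kac--Ising model in $d\geq2$. There the reference system consists of independent spins. To our knowledge, the validity of the expansion over an interacting reference system, which is the setting of \cite{Hemmer,LSB}, has remained open. In the present work we prove it under a mixing assumption on the reference system at the relevant densities.

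To state our results, let $K_r:=\{x\in\X:|x|_\infty\leq r\}$, and let $\bP^\w_V$ be the Gibbs measure of the reference system in $V$ with chemical potential $\la$ and boundary condition $\w$. We call $\la$ \emph{regular} if for every $M$ there is a $C_M$ such that
\begin{align}\label{mixing}
\big|\bP^\w_{K_{r'}}(\mathcal A)-\bP^{\w'}_{K_{r'}}(\mathcal A)\big|\leq C_M\,(r')^d\,(r'-r)^{-M}
\end{align}
for all $1\leq r<r'$, all $\w,\w'$ and all events $\mathcal A$ determined in $K_r$. This is a form of weak mixing. It implies that there is a unique Gibbs state $\langle\cdot\rangle$, which is therefore invariant under translations and under $x\mapsto-x$. Writing $\eta=\sum_i\delta_{x_i}$ for the configuration and using semicolons for cumulants, we set
\begin{align*}
\rho:=\frac{\langle\eta(K_r)\rangle}{|K_r|},\qquad
\chi:=\lim_{r\to\infty}\frac{\langle\eta(K_r);\eta(K_r)\rangle}{|K_r|},\qquad
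I(y):=f(\rho+y)-f(\rho)-\la y .
\end{align*}
We consider two situations.
\begin{enumerate}
\item[(A)] \emph{One phase, $v$ of arbitrary sign.} We have $\mu=\la+\hv(0)\rho$ with $\la$ regular, and there is a $c>0$ such that for all bounded measurable $m:\R^d\to\R$ of compact support
\begin{align}\label{stable}
\int I(m(x))\,dx+\frac12\iint v(x-y)m(x)m(y)\,dx\,dy\geq c\int m^2 .
\end{align}
In this case we put $J:=1$ and $(\la_1,\rho_1,\chi_1):=(\la,\rho,\chi)$.
\item[(B)] \emph{Attractive $v$, coexistence allowed.} We have $v\leq0$ and $v(0)<0$. The function $f(y)-\mu y+\frac12\hv(0)y^2$ has finitely many global minimizers $\rho_1,\dots,\rho_J$. Each $\la_i:=\mu-\hv(0)\rho_i$ is regular, and the corresponding $\chi_i$ satisfies $1+\chi_i\hv(0)>0$.
\end{enumerate}
Condition \eqref{stable} says that the constant density $\rho$ is a non-degenerate minimizer of the mean-field functional. In case (B), $\rho_i$ is the reference density at $\la_i$. In both cases the van der Waals pressure is $P_0:=p(\la_i)+\frac12\hv(0)\rho_i^2$, which does not depend on $i$.

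Our first theorem concerns the pressure.

\begin{thrm}\label{pressure}
Assume \textup{(A)} or \textup{(B)}. Then $1+\chi_i\hv>0$ on $\R^d$, and there are polynomials $c^i_{jk}(s)$ such that for every $M$, uniformly for $s$ in bounded sets,
\begin{align*}
P_\g(\mu+s\g^d)=P_0+\max_{1\leq i\leq J}\ \sum_{\substack{j\geq1,\ k\geq0\\ dj+2k<M}}c^i_{jk}(s)\,\g^{dj+2k}+O(\g^M),\qquad\g\to0.
\end{align*}
The first coefficient is given by the ring formula
\begin{align}\label{ring}
c^i_{10}(s)=\rho_i\Big(s+\frac{v(0)}2\Big)-\frac12\int_{\R^d}\log\big(1+\chi_i\hv(\xi)\big)\frac{d\xi}{(2\pi)^d}.
\end{align}
Each $c^i_{jk}$ is computed, by finitely many steps of the recursion \eqref{recursion}, from $v$ and spatial moments of the cumulants of the reference state at $\la_i$.
\end{thrm}

\begin{remark*}\noindent
\begin{itemize}
\item If $\hv\geq0$, then \eqref{stable} holds at every regular $\la$, however large $v$ is (see the proof of Lemma \ref{coercive}).
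\item For $J=2$ the two series agree at a unique formal power series $s=s_0+s_1\g+\dots$, where
\begin{align*}
s_0=-\frac{v(0)}2+\frac1{2(\rho_2-\rho_1)}\int\log\frac{1+\chi_2\hv(\xi)}{1+\chi_1\hv(\xi)}\,\frac{d\xi}{(2\pi)^d}.
\end{align*}
By convexity of $P_\g$, the density passes from one phase to the other within $O(\g^M)$ of this series, for every $M$. These are the corrections to Maxwell's rule. Whether the density is discontinuous at fixed $\g$ is a different question, for which see \cite{LMP,HJLP}.
\item For $d=1$ every $\la$ is regular, because an interval of length $R$ is empty with conditional probability bounded below, and such an interval decouples its two sides.
\item The nearest-neighbor Ising ferromagnet satisfies \eqref{mixing}, with an exponential rate, in every dimension, at every temperature and in every non-zero field \cite{Ott}. Add a Kac interaction as in (B), in a non-zero field. By concavity of the magnetization \cite{GHS}, the mean-field minimizer is unique and non-degenerate, and its effective field is non-zero. So the theorem applies at all temperatures.
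\item For hard spheres, \eqref{mixing} holds with an exponential rate if $e^\la<e/b$, where $b$ is the volume of a ball of radius $a$ \cite[Theorem 1]{MP}. The activity series diverges already for $e^\la>1/b$. At higher densities in $d\geq2$, mixing is in general unproved, and there our result is conditional on it.
\item Mean-field critical points are excluded by the non-degeneracy assumptions.
\end{itemize}
\end{remark*}

The second theorem concerns correlations on the two length scales $1/\g$ and $1$. For a real Schwartz function $\phi$ let
\begin{align*}
X(\phi):=\g^{d/2}\int_\X\phi(\g x)\,(\eta(dx)-\rho\,dx).
\end{align*}
For a bounded local observable $A$, let $A'$, $A''$ and $\chi'$ be the limits, as $r\to\infty$, of $\langle A;\eta(K_r)\rangle$, $\langle A;\eta(K_r);\eta(K_r)\rangle$ and $\langle\eta(K_r);\eta(K_r);\eta(K_r)\rangle/|K_r|$. These limits, and the one defining $\chi$, exist by Lemma \ref{cumulants}.

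\begin{thrm}\label{correlations}
Assume \textup{(A)}, and let $\E$ be the expectation in an infinite-volume Gibbs state of \eqref{model}. The following holds as $\g\to0$, uniformly in the choice of the state.

All joint moments of the $X(\phi)$ have complete asymptotic expansions in powers of $\g^{1/2}$. Their limits are the moments of the centered Gaussian field with covariance
\begin{align*}
\int\frac{\chi}{1+\chi\hv(\xi)}\,\widehat\phi(\xi)\overline{\widehat\psi(\xi)}\,\frac{d\xi}{(2\pi)^d}.
\end{align*}
For every bounded local observable $A$, the expectation $\E A$ has a complete asymptotic expansion in integer powers of $\g$. With $w:=(2\pi)^{-d}\int\hv/(1+\chi\hv)\,d\xi$, it begins
\begin{align}\label{localformula}
\E A=\langle A\rangle+\frac{\g^d}2\Big(\frac{v(0)+\chi'w\,\hv(0)}{1+\chi\hv(0)}\,A'-wA''\Big)+O(\g^{d+1}).
\end{align}
\end{thrm}

\begin{remark*}\noindent
\begin{itemize}
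\item Condition \eqref{mixing} is used only for the unperturbed reference system at the single value $\la$. We need neither analyticity of $p$ nor mixing at nearby parameters.
\item We do not claim that the Gibbs state of \eqref{model} is unique. The theorem shows that all Gibbs states agree to all orders in $\g$.
\end{itemize}
\end{remark*}

Rigorous expansions for Kac potentials are usually based on cluster expansions, see \cite{Presutti}. We use none. We center the Kac interaction at a self-consistent reference state by a Hoeffding type decomposition, as G\"otze and Venker \cite{GV} and Venker \cite{Venker} did for log-gases. We then derive loop equations for the centered system from \eqref{mixing}. Turning a weak concentration bound into a full expansion by means of loop equations is a method from random matrix theory, see Borot, Guionnet and Kozlowski \cite{BGK}. Integration by parts, which is not available here, is replaced by a cumulant expansion in the spirit of \cite{KKP,EKS}. Coarse-graining, restricted ensembles and contours are classical tools for Kac potentials \cite{LP,PL,LMP,Presutti}.

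The centered system is constructed in Section 2. Section 3 contains the loop equations and the proof of Theorem \ref{correlations}. Theorem \ref{pressure} is proved in Section 4.

\section{The associated centered system}

All configurations respect the hard core, so the number of particles in a unit cube is bounded. Constants $c,C>0$ do not depend on $\g$, volumes or boundary conditions, and $\g$ is always small. We write $O(\g^\infty)$ for a quantity which is $O(\g^M)$ for every $M$. After rescaling $\g$ we may assume that $v$ is supported in the unit ball.

We first collect two facts about the reference system. Let $Z_V^\w(\la)$ be its partition function and $\bE^\w_V$ the expectation under $\bP_V^\w$. For a finite union $V$ of unit cubes $x+[0,1)^d$, $x\in\Z^d$, let $S(V)$ be the number of its boundary faces. The first fact is standard, but we need it for arbitrary shapes.

\begin{lemma}\label{surface}
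Uniformly for $\la$ in a bounded set, regular or not, $|\log Z^\w_V(\la)-p(\la)|V||\leq CS(V)$.
\end{lemma}

\begin{proof}
Let $V^\circ$ consist of the points of $V$ at distance more than $R$ from $V^c$. Then $Z^\emptyset_{V^\circ}\leq Z_V^\w\leq e^{CS(V)}Z^\emptyset_{V^\circ}$, so a change of $\w$ changes $\log Z^\w_V$ by $O(S(V))$.

Take a $\Z^d$-invariant Gibbs state. Let $H$ denote its entropies with respect to the a priori measure $\sum_Ndx^N/N!$. They are finite, since the conditional densities in a unit cube are bounded. Let $h_*$ be the entropy of a unit cube given all lexicographically earlier ones. The chain rule and monotonicity under conditioning give $H(V)\geq h_*|V|\geq H(V\,|\,V^c)$. The mean energy in $V$, including the term $-\la\eta(V)$, is $e_*|V|+O(S(V))$ for a constant $e_*$, with or without the interaction with $V^c$. By the variational inequality and the DLR equation, respectively,
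\begin{align*}
\log Z^\emptyset_V\geq H(V)-e_*|V|-CS(V),\qquad
\text{mean of }\log Z_V^\w\ \leq H(V\,|\,V^c)-e_*|V|+CS(V).
\end{align*}
Hence $\log Z^\w_V=(h_*-e_*)|V|+O(S(V))$, and taking large cubes shows $h_*-e_*=p(\la)$.
\end{proof}

From now on $\la$ is regular. Let $A$ be a bounded observable determined in a fixed cube $K_{r_0}$. We write $\kappa_n(A;dy):=\langle A;\eta(dy_1);\dots;\eta(dy_n)\rangle$, a signed measure on $\X^n$, and $\kappa_0(A):=\langle A\rangle$. Let $\kappa_n^{r,\w}$ be the same cumulant under $\bP^\w_{K_r}$, regarded as a measure supported in $K_r^n$. Norms of measures are total variation norms.

\begin{lemma}\label{cumulants}
For all $n$ and $M$,
\begin{align*}
\int(1+|y|)^M|\kappa_n|(A;dy)\leq C\|A\|_\infty,\qquad\|\kappa_n^{r,\w}(A;\cdot)-\kappa_n(A;\cdot)\|\leq C\|A\|_\infty r^{-M}.
\end{align*}
Moreover, $p(\la+h)=p(\la)+\rho h+\frac12\chi h^2+o(h^2)$ as $h\to0$.
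\end{lemma}

\begin{proof}
Restrict either cumulant to a product of $n$ unit cubes, the farthest of which has a large distance $D$ from the origin. There are $r_0\leq r_1<r_2\leq D$ with $r_2-r_1\geq cD$ such that each cube lies inside $K_{r_1}$ or outside $K_{r_2}$, and at least one lies outside. By \eqref{mixing} and the DLR equation, the joint law of the configurations in $K_{r_1}$ and in $K_{r_2}^c$ is within $C_MD^{-M}$ of the product of its marginals. Under the product law the cumulant vanishes. A cumulant is a polynomial in bounded moment measures, so the restriction has norm at most $C\|A\|_\infty D^{-M}$. Summation gives the first bound, and shows that both cumulants are negligible outside $K_{r/2}^n$. On $K_{r/2}^n$ they are compared directly by \eqref{mixing}.

Now let $A$ be the particle number in a unit cube, so that $\kappa_0(A)=\rho$ and $\kappa_1(A;\X)=\chi$. Take $r=|h|^{-1/(4d)}$. At chemical potential $\la+h$, the mean of $A$ given the configuration $\w$ outside $K_r$ is
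\begin{align*}
\frac{\bE^\w_{K_r}[Ae^{h\eta(K_r)}]}{\bE^\w_{K_r}[e^{h\eta(K_r)}]}
=\kappa_0^{r,\w}(A)+h\,\kappa_1^{r,\w}(A;K_r)+O(h^2r^{2d})=\rho+\chi h+O(|h|^{3/2}).
\end{align*}
We sum over the unit cubes of a large box, divide by its volume, let the box grow and integrate in $h$.
\end{proof}

By translation invariance, $\langle\eta(dx);\eta(x+dy_1);\dots;\eta(x+dy_n)\rangle=dx\,\bar\kappa_n(dy)$ for $n\geq1$. The signed measures $\bar\kappa_n$ have all moments and are invariant under $y\mapsto-y$. The total masses of $\bar\kappa_1$ and $\bar\kappa_2$ are $\chi$ and $\chi'$.

Next we coarse-grain. Put
\begin{align*}
\ell:=\lceil\g^{-1/2}\rceil,\qquad\delta:=\g^{1/3},\qquad\e:=\g^{d/2}.
\end{align*}
We divide space into cubes of side $\ell^2$, called \emph{blocks}, and each block into cubes of side $\ell$, called \emph{cells}. The volume of a block is denoted by $|B|$. Particles interact only if their blocks coincide or touch. For a union $V$ of blocks, $\partial V$ is the union of its blocks which touch $V^c$.

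For a signed measure $\tau$ on $\X$, its \emph{profile} $\bar\tau$ is the function on $\R^d$ which equals $\ell^{-d}\tau(\Delta)$ on each cell $\Delta$. Suppose that $\tau,\tau'$ have bounded variation per unit cube, and that $\tau$ is supported in a finite union $Q$ of blocks. Since $|\nabla v_\g|\leq C\g^{d+1}$,
\begin{align}\label{coarse}
(\tau,v_\g*\tau'):=\iint v_\g(x-y)\,\tau(dx)\tau'(dy)=(\bar\tau,v_\g*\bar\tau')_{L^2(\R^d)}+O(\g\ell|Q|).
\end{align}
For a large constant $L\geq|\la|+1$ let
\begin{align}\label{fL}
f_L(y):=\sup_{|\la'|\leq L}(\la'y-p(\la'))=\min_{y'}\big(f(y')+L|y-y'|\big),
\end{align}
and let $I_L(y):=f_L(\rho+y)-f(\rho)-\la y$. The second equality in \eqref{fL} is convex duality. Note that $f$ is finite only on a bounded interval.

There are at most $e^{\delta|Q|}$ profiles $\bar\eta$ in $Q$. Let $U^\w$ be the $u$-energy in $Q$ with boundary condition $\w$. Removing the interaction between cells costs $O(|Q|/\ell)$. Applying Lemma \ref{surface} in each cell with the optimal $\la'$, we get
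\begin{align}\label{profile}
\sum_N\frac1{N!}\int_{Q^N}e^{-U^\w}\mathbf 1_{\{\bar\eta=g\}}\,dx\leq\exp\Big\{-\int_Qf_L(g)+\delta|Q|\Big\}
\end{align}
for every profile $g$.

We can now define the centered system. For a configuration in a finite union $V$ of blocks, let
\begin{align*}
\nu:=\eta-\rho\mathbf 1_Vdx,\qquad m:=\bar\nu,\qquad\U:=\tfrac12(\nu,v_\g*\nu)-\g^d\sigma\,\eta(V),
\end{align*}
where $\sigma$ is a bounded parameter. By Poisson summation, $a_\g:=\int_\X v_\g\,dx=\hv(0)+O(\g^\infty)$. If $\mu=\la+\hv(0)\rho$, expanding the quadratic form gives the Hoeffding type decomposition
\begin{align}\label{hoeffding}
(\mu+s\g^d)\,\eta(V)-\sum_{i<j}v_\g(x_i-x_j)=\la\,\eta(V)-\U+\tfrac12a_\g\rho^2|V|+O(|\partial V|),
\end{align}
with
\begin{align}\label{sigma}
\sigma=s+\tfrac12v(0)+\g^{-d}\rho\,(\hv(0)-a_\g)=s+\tfrac12v(0)+O(\g^\infty).
\end{align}
For $\zeta\in(0,\infty]$ let $\Omega$ be the event that
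\begin{align}\label{constraint}
\int_Bm^2\leq\zeta^2|B|\qquad\text{for every block }B.
\end{align}
For $t\in[0,1]$, the \emph{centered system} is the law proportional to $\mathbf 1_\Omega\,e^{-t\U}\,\bP_V^\emptyset$. Its partition function is
\begin{align*}
\cZ_V(t):=Z^\emptyset_V(\la)\,\bE_V^\emptyset\big[\mathbf 1_\Omega\,e^{-t\U}\big].
\end{align*}
The point of the centering is that the same reference state is self-consistent for all $t$, and it stays stable along the interpolation.

\begin{lemma}\label{coercive}
Assume either that \eqref{stable} holds and $\zeta=\infty$, or that $1+\chi\hv>0$ on $\R^d$ and $\zeta$ is small. Then $\inf(1+\chi\hv)>0$. For $L$ large, $I_L(y)\geq cy^2$ on the bounded range of values of $m$, and
\begin{align}\label{coer}
\int I_L(m)+\frac t2(m,v_\g*m)\geq c\|m\|_2^2
\end{align}
for all $t\in[0,1]$ and all compactly supported profiles $m$ satisfying \eqref{constraint}.
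\end{lemma}

\begin{proof}
Let $\chi_+>\chi$. Taking $\la'=\la+y/\chi_+$ in \eqref{fL} and using Lemma \ref{cumulants}, we get $I_L(y)\geq y^2/(2\chi_+)$ for $|y|\leq y_0$, with some $y_0>0$. By convexity, $I(y)\geq I_L(y)\geq c_0y^2$ on bounded sets. This gives \eqref{coer} for $t=0$, so it suffices to treat $t=1$.

Assume \eqref{stable}. If $\chi>0$, then Lemma \ref{cumulants} gives $I(y)=y^2/(2\chi)+o(y^2)$. Testing \eqref{stable} with small $m$ yields $1/\chi+\hv\geq2c$, so $\inf(1+\chi\hv)>0$. Given $m$, choose $\rho+m'$ pointwise as a minimizer in \eqref{fL}, with $m'=0$ where $m=0$. Then $m'$ is bounded uniformly in $L$, and
\begin{align*}
I_L(m)\geq I(m')+(L-|\la|)\,|m-m'|.
\end{align*}
Replacing $m$ by $m'$ changes the two quadratic terms in \eqref{coer} by at most $C\|m-m'\|_1$. So for large $L$, \eqref{coer} follows from \eqref{stable} by scaling.

In the second case, $\inf(1+\chi\hv)>0$ because $\hv$ vanishes at infinity. Choose $\chi_+$ with $1/\chi_++\hv\geq2c$. Write $m=m_1+m_2$ with $m_2=m\mathbf 1_{\{|m|>y_0\}}$. By \eqref{constraint},
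\begin{align*}
|(m,v_\g*m)-(m_1,v_\g*m_1)|\leq\|m_2\|_1\|v_\g*(m+m_1)\|_\infty\leq C\zeta y_0^{-1}\|m_2\|_2^2 .
\end{align*}
So the left-hand side of \eqref{coer} is at least $c\|m_1\|_2^2+(c_0-C\zeta/y_0)\|m_2\|_2^2$.
\end{proof}

\section{Proof of Theorem \ref{correlations}}

Throughout this section we assume one of the two alternatives of Lemma \ref{coercive}. We let $\E$ denote the expectation in a centered system, whose grid of blocks may be translated by any vector of $\X$. We also admit the Gibbs states of Theorem \ref{correlations}. Their conditional laws in bounded sets are those of the centered system with $V=\X$, $t=1$, $\zeta=\infty$ and $\sigma$ given by \eqref{sigma} with $s=0$. In all cases $X(\phi)=\e\int\phi(\g x)\,\nu(dx)$. We put
\begin{align*}
r:=\g^{-1/(12d)},\qquad T\phi:=\phi+t\chi\,v*\phi .
\end{align*}
By Lemma \ref{coercive}, $T$ is invertible on the Schwartz space, uniformly in $t$.

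All estimates below are uniform in $t$, $\sigma$, $V$ and the state. Their constants are bounded by products of Schwartz seminorms of the test functions involved. In particular, translating a test function by $z$ costs at most a power of $1+|z|$. The main step is the following proposition.

\begin{prop}\label{key}
For each $q$ there are translation invariant $q$-linear forms $\mathcal M_{jk}$, independent of $\g$, $V$ and the state, such that for $V\supset K_{2r/\g}$ and every $M$
\begin{align*}
\E\prod_{i=1}^qX(\phi_i)=\sum_{\substack{j,k\geq0,\ j\equiv q\ (\mathrm{mod}\ 2)\\ dj/2+2k<M}}\e^j\g^{2k}\mathcal M_{jk}(\phi_1,\dots,\phi_q)+O(\g^M).
\end{align*}
They are polynomials in $\sigma$, and bounded and measurable in $t$. The terms of order zero are the moments of the centered Gaussian field with covariance $\chi\int\phi_1T^{-1}\phi_2$.
\end{prop}

The proof needs two lemmas. The first is a rough concentration bound, which holds up to the boundary of $V$.

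\begin{lemma}\label{apriori}
There is a $C_0$ such that for every block $B$ the event $\int_Bm^2>C_0\delta|B|$ has probability $O(\g^\infty)$. Consequently $\|X(\phi)\|_{L^q}\leq C\g^{1/6}/\e$ for every $q<\infty$.
\end{lemma}

\begin{proof}
Let $B\subset V$, and let $Q_j$ be the union of the blocks of $V$ within $j$ steps of $B$, where a step leads to a touching block. Put $Y_j:=\int_{Q_j}m^2$. Fix $1\leq j\leq\log^2\g$, write $Q=Q_j$, and condition on the configuration $\w$ outside $Q$. Let $m_Q$ and $m_\partial$ be the restrictions of $m$ to $Q$ and to $Q_{j+1}\setminus Q$. By \eqref{coarse}, the conditional law is $\bP_Q^\w$ weighted by the indicator of \eqref{constraint} and by
\begin{align*}
\exp\Big\{-\frac t2(m_Q,v_\g*m_Q)-t(m_Q,v_\g*m_\partial)+O(\delta|Q|)\Big\}.
\end{align*}
By \eqref{profile} and Lemma \ref{surface}, for every profile $g$,
\begin{align}\label{ld}
\bP_Q^\w(m_Q=g)\leq\exp\Big\{-\int_QI_L(g)+2\delta|Q|\Big\}.
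\end{align}
Hence $\|m_Q\|_2^2\leq C\delta|Q|$ with $\bP^\w_Q$-probability at least $1/2$. On this event \eqref{constraint} holds in $Q$, since $\delta j^d\to0$. So the normalizing constant is at least $\exp\{-C\delta|Q|-C\|m_\partial\|_2^2\}$. By \eqref{ld}, \eqref{coer} and Young's inequality, the conditional probability of $m_Q=g$ is at most
\begin{align*}
\exp\big\{-\tfrac c2\|g\|_2^2+C\|m_\partial\|_2^2+C\delta|Q|\big\}.
\end{align*}
Summing over profiles, we find that with probability at least $1-e^{-\delta|B|}$,
\begin{align*}
Y_j\leq C_1(Y_{j+1}-Y_j)+C_1\delta j^d|B|,\qquad\text{and thus}\qquad Y_j\leq\frac{C_1}{1+C_1}Y_{j+1}+\delta j^d|B| .
\end{align*}
The last step is Widman's hole-filling argument \cite{Widman}. We iterate over $j\leq\log^2\g$ and use $Y_j\leq Cj^d|B|$ at the end. This gives $Y_1\leq C_0\delta|B|$, outside an event of probability $O(\g^\infty)$ because $\delta|B|\geq\g^{-2/3}$.

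Finally, $\e X(\phi)=\g^d\int\phi(\g x)m(x)\,dx+O(\g\ell)$. The moment bound follows from the Cauchy--Schwarz inequality in each block and Minkowski's inequality.
\end{proof}

Let $F$ be a polynomial of degree $q$ in finitely many $X(\phi_i)$. For $z\in\R^d$ let $\mathsf d_z$ be the derivation on such polynomials with $\mathsf d_zX(\phi)=\phi(z)$, and put
\begin{align*}
\mathcal D_zF:=\mathsf d_zF+t\big(\e\sigma-X(v(\cdot-z))\big)F .
\end{align*}
Regard $F$ and $\U$ as functions of the signed measure $\nu$, and let $D_y$ be the derivative in the direction of the point mass at $y$. Since $v_\g*\nu(y)=\e X(v(\cdot-\g y))$, we have
\begin{align}\label{derivative}
D_y(Fe^{-t\U})=\e\,(\mathcal D_{\g y}F)\,e^{-t\U}.
\end{align}

\begin{lemma}\label{ibp}
Let $A$ be determined in $x+K_{r_0}$, and let $x+K_r\subset V$. Then for every $N$, uniformly in $x$,
\begin{align*}
\E[AF]=\sum_{n=0}^N\frac{\e^n}{n!}\int\kappa_n(A;dy)\,\E[\mathcal D_{\g y_1}\cdots\mathcal D_{\g y_n}F]+O\big(\|A\|_\infty\,\e^{-q}\g^{N/12}\big).
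\end{align*}
\end{lemma}

\begin{proof}
Deterministically $|X(\phi)|\leq C/\e$, uniformly over translates of $\phi$. Hence
\begin{align}\label{trivial}
\e^n|\mathcal D_{\g y_1}\cdots\mathcal D_{\g y_n}F|\leq C\e^{-q}\qquad\text{for all }y_1,\dots,y_n.
\end{align}
Put $K=x+K_r$, condition on the configuration $\w$ outside $K$, and write $\nu=\nu'+\nu_K$ for the parts outside and inside $K$. We have $\|\nu_K\|\leq Cr^d=C\g^{-1/12}$, and a change of the configuration in $K$ changes $\int_Bm^2$ by at most $Cr^d$. So by Lemma \ref{apriori}, outside a set of $\w$ of probability $O(\g^\infty)$, condition \eqref{constraint} holds for every configuration in $K$, and $|v_\g*\nu'|\leq C\g^{1/6}$ on $K$. By \eqref{trivial} we may ignore the exceptional $\w$.

For complex measures $\tau$ on $K$ define the entire functions
\begin{align*}
G_0(\tau):=\exp\big\{-t(\tau,v_\g*\nu')-\tfrac t2(\tau,v_\g*\tau)+t\g^d\sigma\tau(K)\big\},\qquad G(\tau):=F(\nu'+\tau)\,G_0(\tau).
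\end{align*}
The conditional law is $G_0(\nu_K)\bP_K^\w/\bE_K^\w G_0(\nu_K)$, and the denominator is $1+O(\g^{1/12})$. On the ball $\|\tau\|\leq\g^{-1/6}$ we have $|G|\leq C\e^{-q}$. Let $G^{(N)}$ be the Taylor polynomial of $G$ of degree $N$ at $0$. By Cauchy's estimates,
\begin{align}\label{taylor}
|D_{y_1}\cdots D_{y_n}(G-G^{(N)})(\nu_K)|\leq C\e^{-q}\g^{N/12},\qquad 0\leq n\leq N,\quad y_i\in K.
\end{align}
The relation between moments and cumulants gives the exact identity
\begin{align*}
\bE_K^\w[A\,G^{(N)}(\nu_K)]=\sum_{n=0}^N\frac1{n!}\int\kappa_n^{r,\w}(A;dy)\,\bE^\w_K[D_{y_1}\cdots D_{y_n}G^{(N)}(\nu_K)].
\end{align*}
Indeed, for a monomial in $\nu_K$ this is the sum over partitions, sorted by the part containing $A$. We replace $G^{(N)}$ by $G$ on both sides using \eqref{taylor}, apply \eqref{derivative}, and divide by $\bE^\w_KG_0(\nu_K)$. By Lemma \ref{cumulants} and \eqref{trivial}, replacing $\kappa_n^{r,\w}$ by $\kappa_n$ then costs $O(\g^\infty)\|A\|_\infty$. It remains to average over $\w$.
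\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We first derive the loop equation. Write $X(\phi)=\e\sum_\Delta A_\Delta$, where $\Delta$ runs over unit cubes and $A_\Delta=\int_\Delta\phi(\g x)\,\nu(dx)$. For $\Delta\subset K_{r/\g}$ we apply Lemma \ref{ibp}, noting that $\langle A_\Delta\rangle=0$. By the decay of $\phi$, the other cubes contribute $O(\g^\infty)$ to both sides of the following formula. For $N$ large in terms of $M$ and $q$, we obtain
\begin{align}\label{loop}
\E[X(\phi)F]=\sum_{n=1}^N\frac{\e^{n-1}}{n!}\int_{\R^d}\phi(z)\int\bar\kappa_n(dy)\,\E[\mathcal D_{z+\g y_1}\cdots\mathcal D_{z+\g y_n}F]\,dz+O(\g^M).
\end{align}
For $\X=\Z^d$ we have replaced a Riemann sum of mesh $\g$ by the integral over $z$. By Poisson summation the error is $O(\g^\infty)$, since all $z$-derivatives of the integrand have $L^1$-norm $O(\e^{-q-n})$.

If we put $y_1=0$ in the integrand of the term $n=1$, this term becomes
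\begin{align}\label{firstterm}
\chi\int\phi(z)\,\E[\mathsf d_zF]\,dz+t\chi\e\sigma\Big(\int\phi\Big)\E F-t\chi\,\E[X(v*\phi)F].
\end{align}
We move the last summand to the left-hand side of \eqref{loop} and choose $\phi=T^{-1}\psi$. The left-hand side is then $\E[X(\psi)F]$.

Next we show that all moments are bounded. Suppose that $\|X(\cdot)\|_{L^q}\leq C\Psi$ for all $q$ and all test functions, where $1\leq\Psi\leq\g^{1/6}/\e$. By Lemma \ref{apriori} this is true for $\Psi=\g^{1/6}/\e$. Take $F=X(\psi)^{2l-1}$ and put $S:=\|X(\psi)\|_{L^{2l}}$.

Consider a term in the $n$-th summand of \eqref{loop} in which $i$ derivations act on $F$. It contains at most $n-i$ factors of the form $X(v(\cdot-z-\g y_k))$. By H\"older's inequality it is bounded by $C\e^{n-1}\Psi^{n-i}S^{2l-1-i}$, the cost of the translations being absorbed by $\phi(z)$ and $\bar\kappa_n(dy)$. For $i\geq1$ we have $\e^{n-1}\Psi^{n-i}\leq1$. For $i=0$ and $n\geq2$ we have $\e^{n-1}\Psi^n\leq\g^{1/6}\Psi$. The summand $n=1$ differs from \eqref{firstterm} by at most $C\g(\Psi S^{2l-1}+S^{2l-2})$. Altogether,
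\begin{align*}
S^{2l}\leq C(1+\g^{1/6}\Psi)(1+S)^{2l-1}.
\end{align*}
Thus $\Psi$ may be replaced by $\max\{1,\g^{1/6}\Psi\}$, for all moments at once. After finitely many steps we reach $\Psi=1$.

We may now expand \eqref{loop} in $\g y$ by Taylor's formula, the remainders being controlled by the moment bounds. For a multi-index $\alpha=(\alpha_1,\dots,\alpha_n)$ let $\kappa_{n,\alpha}:=(n!\,\alpha!)^{-1}\int y^\alpha\bar\kappa_n(dy)$, which vanishes for odd $|\alpha|$. Let $\mathcal D_z^{\alpha_i}$ be the derivative of $\mathcal D_z$ of order $\alpha_i$ in the parameter $z$. With $\phi=T^{-1}\psi$,
\begin{align}\label{recursion}
\E[X(\psi)F]={}&\chi\int\phi(z)\,\E[\mathsf d_zF]\,dz+t\chi\e\sigma\Big(\int\phi\Big)\E F\nonumber\\
&+\sum_{(n,\alpha)\neq(1,0)}\e^{n-1}\g^{|\alpha|}\kappa_{n,\alpha}\int\phi(z)\,\E[\mathcal D_z^{\alpha_1}\cdots\mathcal D_z^{\alpha_n}F]\,dz+O(\g^M),
\end{align}
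where the sum is over $1\leq n\leq N$ and $|\alpha|\leq M$.

We prove the expansion by induction on $M\in\{0,\frac12,1,\dots\}$, and for fixed $M$ by induction on the degree. The case $M=0$ is the moment bound. The first term on the right of \eqref{recursion} has lower degree than the left-hand side. Every other term carries a factor $\e$ or $\g^2$, so its moments are needed only with precision $\g^{M-1/2}$. This closes the induction and defines the $\mathcal M_{jk}$.

The recursion commutes with translations and is polynomial in $\sigma$. Each operator $\mathcal D_z^{\alpha_i}$ changes the sum of the degree and the exponent of $\e$ by one. So all terms in \eqref{recursion} have the same parity of this sum, which gives $j\equiv q$ modulo $2$. At order zero only the first term survives, and this is Wick's recursion for the covariance $\chi T^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{correlations}]
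The first assertion is Proposition \ref{key} with $t=1$ and $\sigma=v(0)/2+O(\g^\infty)$. For the second we use Lemma \ref{ibp} with $F=1$, expand in $\g y$ and insert Proposition \ref{key}. By parity only even powers of $\e$ occur, so the expansion is in integer powers of $\g$. It begins
\begin{align}\label{begin}
\E A=\langle A\rangle+\e A'\big(\e\sigma-\E X(v)\big)+\frac{\e^2}2A''\big(\E X(v)^2-v(0)\big)+O(\g^{d+1}).
\end{align}
From the limiting covariance we get $\E X(v)^2-v(0)=-w+O(\g)$. In the same way, \eqref{recursion} with $F=1$ gives
\begin{align*}
\E X(\psi)=\e\,\frac{\chi\sigma-\chi'w/2}{1+\chi\hv(0)}\int\psi+O(\e\g).
\end{align*}
Inserting both into \eqref{begin} proves \eqref{localformula}.
\end{proof}

\section{Proof of Theorem \ref{pressure}}

We first expand the centered partition function in a region of arbitrary shape.

\begin{lemma}\label{volume}
Assume one of the alternatives of Lemma \ref{coercive}, and let $\sigma$ be given by \eqref{sigma}. There are polynomials $c_{jk}(s)$, with $c_{10}$ as in \eqref{ring}, such that for every $M$ and every finite union $V$ of blocks
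\begin{align*}
\log\cZ_V(1)=\big(p(\la)+\Pi\big)|V|+O\big(\g^M|V|+\g^{1/12}|\partial V|\big),\qquad\Pi:=\sum_{\substack{j\geq1,\ k\geq0\\ dj+2k<M}}c_{jk}(s)\g^{dj+2k}.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{ld}, under $\bP_V^\emptyset$ a block violates \eqref{constraint} with probability at most $e^{-c|B|}$, conditionally on all other blocks. Together with Lemma \ref{surface} this gives
\begin{align*}
\log\cZ_V(0)=p(\la)|V|+O(\g^\infty|V|+\g|\partial V|).
\end{align*}
Moreover $\frac d{dt}\log\cZ_V(t)=-\E\,\U$. Fix a smooth $\theta$ supported in the unit ball with $\int\theta=1$. Then $\U=-\g^d\sigma\rho|V|+\int_{\R^d}\U_z\,dz$, where
\begin{align*}
\U_z:=\frac12\iint\theta(\g x-z)\,v_\g(x-y)\,\nu(dx)\nu(dy)-\e\sigma X(\theta(\cdot-z)).
\end{align*}
Call $z$ interior if $z/\g$ lies in $V$ at $|\cdot|_\infty$-distance at least $3r/\g$ from $V^c$, where $V$ is regarded as a union of cubes in $\R^d$. The other $z$ for which $\U_z$ is not identically zero form a set of measure $O(r^d\g^d|\partial V|)$. By Lemma \ref{apriori}, $\E|\U_z|\leq C\g^{1/6-d}$ for all $z$. So these $z$ contribute $O(\g^{1/12}|\partial V|)$. The interior $z$ have measure $\g^d|V|+O(r^d\g^d|\partial V|)$.

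The kernel $\theta(x)v(x-y)$ is smooth and compactly supported. Hence
\begin{align*}
\theta(x)v(x-y)=\sum_lb_l\,\phi_l(x)\psi_l(y)
\end{align*}
with $\sum_l|b_l|<\infty$ and with $\phi_l,\psi_l$ bounded in every Schwartz seminorm. To see this, expand in a real Fourier series on a large cube, multiply by cut-off functions, and distribute each rapidly decaying coefficient equally over $b_l$, $\phi_l$ and $\psi_l$. The first part of $\U_z$ therefore equals $\frac12\sum_lb_lX(\phi_l(\cdot-z))X(\psi_l(\cdot-z))$.

For interior $z$ we move the origin to a point of $\X$ nearest to $z/\g$ and apply Proposition \ref{key}. It gives an expansion of $\E\,\U_z$ in the monomials $\e^{2j}\g^{2k}$, whose coefficients do not depend on $z$. The leading term is
\begin{align*}
\frac\chi2\sum_lb_l\int\phi_l\,T^{-1}\psi_l=\frac12\int\frac{\chi\hv(\xi)}{1+t\chi\hv(\xi)}\,\frac{d\xi}{(2\pi)^d}.
\end{align*}
Integration over $z$ and over $t\in[0,1]$ finishes the proof.
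\end{proof}

\begin{proof}[Proof of Theorem \ref{pressure}]
In case (A) we take $\zeta=\infty$. The theorem then follows from \eqref{hoeffding} and Lemma \ref{volume} along large cubes.

Consider case (B). Here $\hv\geq\hv(0)$, so $1+\chi_i\hv>0$. Fix $\zeta$ so small that Lemma \ref{coercive} applies to each $\la_i$, and that $2\zeta<|\rho_i-\rho_{i'}|$ for $i\neq i'$. Let $\U_i$, $\cZ^i_V$ and $\Pi_i$ be the corresponding objects, and let $\Pi_*:=\max_i\Pi_i=O(\g^d)$. Restricting the partition function to the event \eqref{constraint} for phase $i$ gives
\begin{align*}
P_\g(\mu+s\g^d)\geq P_0+\Pi_*-C\g^M .
\end{align*}
For the upper bound we cut a large cube $\Lambda$ of blocks into regions of pure phases and a remainder.

Let $W(y):=f_L(y)-\mu y+\frac12\hv(0)y^2+P_0$. For $L$ large we have
\begin{align}\label{wells}
W(y)\geq c\min_i(y-\rho_i)^2
\end{align}
on the range of possible cell densities. Indeed, with $f$ in place of $f_L$ this holds near $\rho_i$ by the lower bound on $I$ from the proof of Lemma \ref{coercive}, and elsewhere by lower semicontinuity. It passes to $f_L$ by \eqref{fL}, as in that proof. For $x\in\Lambda$ define
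\begin{align*}
\mathcal E(x):=W(\bar\eta(x))+\frac14\int_\Lambda|v_\g(x-y)|\,(\bar\eta(x)-\bar\eta(y))^2\,dy\geq0.
\end{align*}
Let $B^*$ be the union of a block $B$ and the blocks touching it. If $B^*\subset\Lambda$, then
\begin{align}\label{poincare}
\min_i\int_{B^*}(\bar\eta-\rho_i)^2\leq C\int_{B^*}\mathcal E .
\end{align}
To see this, use $v(0)<0$ to divide $B^*$ into a bounded number of equal cubes such that $|v_\g(x-y)|\geq c\g^d$ for $x,y$ in equal or touching cubes. Chaining these cubes bounds the squared $L^2(B^*)$-distance of $\bar\eta$ from its average by $C\int_{B^*}\mathcal E$. The distance of the average from $\{\rho_1,\dots,\rho_J\}$ is then controlled by \eqref{wells}.

We say that $B$ has \emph{type} $i$ if $\int_B(\bar\eta-\rho_i)^2\leq\zeta^2|B|$. We call $B$ \emph{good} if $B^*\subset\Lambda$ and all blocks of $B^*$ have one and the same type. For a good block, the minimum in \eqref{poincare} is attained at its type. For any other block with $B^*\subset\Lambda$, the minimum exceeds $\zeta^2|B|$.

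Let $\Gamma_0$ be the union of the blocks of $\Lambda$ which are not good, and let $\Gamma_k$ be the union of the blocks of $\Lambda$ within $k$ steps of $\Gamma_0$. Put $Y_k:=|\partial\Lambda|+\int_{\Gamma_k}\mathcal E$. Since $\partial\Lambda\subset\Gamma_0$ and $\mathcal E$ is bounded, \eqref{poincare} gives
\begin{align*}
c_1|\Gamma_0|\leq Y_1\leq Y_k\leq Ck^d|\Gamma_0|,\qquad k\geq1.
\end{align*}
So $Y_k$ cannot grow geometrically for long. For every $\vartheta>0$ there is thus a constant $k_0$ such that each configuration admits a $k$ with
\begin{align}\label{layer}
3\leq k\leq k_0,\qquad Y_{k+2}\leq(1+\vartheta)Y_{k-2}.
\end{align}
Put $\Gamma:=\Gamma_k$, and let $V_i$ be the union of the blocks of type $i$ outside $\Gamma$. Different $V_i$ do not touch, and $|\partial V_i|\leq3^d|\Gamma|$.

We estimate the contribution to $\Xi_\Lambda$ of the configurations with given $\Gamma_0$, $k$ and $V_1,\dots,V_J$. Let $\nu_i:=\mathbf 1_{V_i}(\eta-\rho_idx)$ and $\tau:=\eta-\sum_i\nu_i$. Then
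\begin{align}\label{split}
\tfrac12(\eta,v_\g*\eta)=\tfrac12(\tau,v_\g*\tau)+\sum_i\Big[\tfrac12(\nu_i,v_\g*\nu_i)+a_\g\rho_i\,\nu_i(V_i)+\big(\nu_i,v_\g*\mathbf 1_\Gamma(\eta-\rho_idx)\big)\Big].
\end{align}
The last term in the bracket involves only good blocks of type $i$ at $k$ or $k+1$ steps from $\Gamma_0$. For these, $B^*\subset\Gamma_{k+2}\setminus\Gamma_{k-2}$. By \eqref{coarse}, \eqref{poincare} and \eqref{layer}, the sum of these terms has modulus at most $C\vartheta Y_{k-2}+\delta|\Gamma|$. Here $C$ does not depend on $\vartheta$, and we fix $\vartheta$ with $C\vartheta\leq1/2$.

For the first term of \eqref{split} we use \eqref{coarse} on the blocks of $\Gamma$ and those touching it, and $a_\g=\hv(0)+O(\g^\infty)$ elsewhere. Up to an error of at most $\delta|\Gamma|+O(\g^\infty)|\Lambda|$, it equals
\begin{align*}
\frac{\hv(0)}2\int\bar\tau^2&+\frac14\iint|v_\g(x-y)|\,(\bar\tau(x)-\bar\tau(y))^2\,dx\,dy\\
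&\geq\frac{\hv(0)}2\Big(\sum_i\rho_i^2|V_i|+\int_\Gamma\bar\eta^2\Big)+\int_{\Gamma_{k-2}}\big(\mathcal E-W(\bar\eta)\big).
\end{align*}
We also have $\mu y-\frac12\hv(0)y^2=f_L(y)+P_0-W(y)$ with $W\geq0$, and $Y_{k-2}\geq c_1|\Gamma_0|$. Collecting these estimates and using \eqref{sigma} for each phase, we obtain
\begin{align*}
(\mu+s\g^d)\,\eta(\Lambda)-\sum_{l<l'}v_\g(x_l-x_{l'})\leq{}&\sum_i\Big[\la_i\eta(V_i)-\U_i+\tfrac12\hv(0)\rho_i^2|V_i|\Big]+\int_\Gamma f_L(\bar\eta)+P_0|\Gamma|\\
&-\tfrac12c_1|\Gamma_0|+|\partial\Lambda|+C\delta|\Gamma|+O(\g^\infty)|\Lambda| .
\end{align*}
For an upper bound we may remove the $u$-interaction between $\Gamma$ and the $V_i$, at the cost of a factor $e^{C\g|\Gamma|}$. The integral over configurations then factorizes. By \eqref{profile}, the integral of $\exp\{-U^\emptyset+\int_\Gamma f_L(\bar\eta)\}$ over configurations in $\Gamma$ is at most $e^{2\delta|\Gamma|}$. All blocks of $V_i$ have type $i$, so the integral in $V_i$ is at most $\cZ^i_{V_i}(1)$. By Lemma \ref{volume}, the contribution is therefore at most
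\begin{align*}
\exp\Big\{(P_0+\Pi_*+C\g^M)|\Lambda|+|\partial\Lambda|-\tfrac12c_1|\Gamma_0|+C\g^{1/12}|\Gamma|\Big\}.
\end{align*}

It remains to sum over the data. Each connected component of $\Lambda\setminus\Gamma$ has a single type and touches $\Gamma$. Hence there are at most $J^{3^d|\Gamma|/|B|}\leq e^{\delta|\Gamma|}$ choices of $V_1,\dots,V_J$. Since $|\Gamma|\leq(2k_0+1)^d|\Gamma_0|$, for small $\g$ all errors proportional to $|\Gamma|$ add up to at most $\frac14c_1|\Gamma_0|$. Summing over $k$ and over all unions $\Gamma_0$ of blocks, we get
\begin{align*}
\Xi_\Lambda\leq k_0\exp\big\{(P_0+\Pi_*+C\g^M)|\Lambda|+|\partial\Lambda|\big\}\big(1+e^{-c_1|B|/4}\big)^{|\Lambda|/|B|}.
\end{align*}
Letting $\Lambda\uparrow\X$ gives $P_\g(\mu+s\g^d)\leq P_0+\Pi_*+C\g^M$.
\end{proof}

\end{document}
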